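\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Oq}{{\mathcal O}_q}
\newcommand{\qdet}{\operatorname{det}_q}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\pp}{{\mathbf p}}

\begin{document}

\title[Two clusters suffice]{Two Clusters Suffice for Double-partition Quantum Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobsen and Zhang attached a quantum cluster algebra to each broken line in
an $m\times n$ matrix. They proved that it coincides with its upper cluster
algebra and with a localized algebra of quantum matrix entries. A short proof
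of this theorem is given. Only two clusters are intersected, and one induction
on leading coefficients replaces all use of prime ideals and unique
factorization. The proof is valid over any integral domain and for any unit
$q$. The compatible pairs are given by a closed formula.
\end{abstract}
\subjclass[2020]{13F60 (primary), 17B37, 20G42, 16S36 (secondary)}
\keywords{Quantum cluster algebra, upper cluster algebra, quantum minors}
\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{fz}, and their quantum
versions due to Berenstein and Zelevinsky \cite{bz}, are generated by
overlapping families of variables called clusters. Each of them lies in an
upper cluster algebra, the intersection of the Laurent algebras of its
clusters. It is a basic problem to decide when the two agree.

Jakobsen and Zhang \cite{jz} proved that they agree for a family of
sub-algebras of the quantum matrix algebra $\Oq(M(m,n))$, localized at certain
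minors. They obtain the exchange relations from the dual canonical basis. For
the equality itself they extend the theorem of Goodearl and Lenagan \cite{gl}
that quantum determinantal ideals are completely prime.

More general results have appeared since. Gei\ss, Leclerc and Schr\"oer
\cite{gls1,gls3} use categorification and specialization, and Qin \cite{qin}
transports known results along operations on seeds. The most elementary
approach we know is that of Goodearl and Yakimov \cite{gy1,gy2}, who treat
symmetric quantum nilpotent algebras. It rests on noncommutative unique
factorization, and intersects the localizations belonging to a whole chain of
seeds \cite[Theorem~8.19]{gy1}. The intersection theorem of Qin and Yakimov
\cite[Theorem~5.2]{qy} also depends on prime elements.

In the present paper we prove the theorem of \cite{jz} from three textbook
facts: the monomial basis of $\Oq(M(m,n))$, the Laplace expansions, and the
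centrality of the quantum determinant.

A {\bf broken line} $L$ is a lattice path from $(1,n)$ to $(m,1)$ whose steps
go down or to the left. The positions on or below it form the set $T_L\cup L$,
and the corresponding matrix entries generate an algebra $R=\Oq(T_L\cup L)$.
Each diagonal of $T_L\cup L$ carries {\em initial} minors, which start at its
first position, and {\em final} minors, which end at its last position. The
minor that is both is called {\em full}. The initial minors form a cluster, so
do the final minors, and the full minors are the non-mutable variables.

Our key result, Proposition~\ref{key}, is the equality
$$R=P\cap Q.$$
Here $Q$ is the Laurent algebra of the final minors, while $P$ is generated by
the initial minors and the inverses of those that are {\em not full}. The
asymmetry is what makes the proof short. Remove a corner entry $Z$.
Membership in $Q$ makes an element $u\in P\cap Q$ a Laurent polynomial in the
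full minor through $Z$, and membership in $P$ excludes negative powers. So
$u$ is a polynomial in $Z$. Its leading coefficient lies in $P\cap Q$ for the
smaller region, because the leading coefficients of the allowed denominators
are again allowed denominators. No question of divisibility in $R$ arises.

Several ideas are borrowed. Removing a corner and comparing highest powers of
$Z$ occurs in the proof in \cite{jz}, where primeness is then invoked. For
commutative cluster algebras, two disjoint clusters are intersected in
\cite[Theorem~4.1]{gls2} by means of factoriality. From \cite{gy1} we take the
clusters attached to orderings of the generators, mutation as the interchange
of two neighbors, and the characterization of exchange matrices by
compatibility and homogeneity. What is new, as far as we know, is the
induction on $P\cap Q$, which removes primeness from the argument.

Section~2 fixes the conventions for quantum seeds, and Section~3 collects what
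we need about quantum minors. The clusters are constructed in Section~4.
Section~5 supplies their compatible pairs and mutations. In Section~6 we prove
the following, where ${\mathcal A}^-_L$ and ${\mathcal U}^-_L$ are the cluster
algebra and the upper cluster algebra of $L$.

\smallskip
\noindent{\bf Theorem} (\cite[Theorem~8.5]{jz}) {\em If $Y_1,\dots,Y_s$ are
the full minors of $T_L\cup L$, then
$${\mathcal U}^-_L=\Oq(T_L\cup L)[Y_1^{\pm1},\dots,Y_s^{\pm1}]={\mathcal A}^-_L.$$}

This is Theorem~\ref{main} below. Its proof uses only Sections~3 and~4.
Sections~2 and~5 serve to identify the two algebras with those of Berenstein
and Zelevinsky, in Corollary~\ref{bzcor}.

\section{Conventions on quantum seeds}\label{seeds}

All algebras are over a commutative integral domain $K$, and $q$ is a unit of
$K$. This covers the base field ${\mathbb Q}(q)$ of \cite{jz}, the integral
form over $\ZZ[q^{\pm1}]$, and roots of unity. Two elements {\em $q$-commute}
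if they commute up to a power of $q$.

In this section $K$ is $\ZZ[q^{\pm1}]$ or ${\mathbb Q}(q)$, with $q$ an
indeterminate. As in \cite{jz}, our $q^2$ is the parameter of \cite{bz}.
Suppose that $x_1,\dots,x_N$ generate a skew field, that their ordered
monomials are linearly independent, and that
$x_ix_j=q^{2\Lambda_{ij}}x_jx_i$. View $\Lambda$ as a skew form on $\ZZ^N$.
The normalized monomials
$x(a)=q^{\sum_{i<j}\Lambda_{ji}a_ia_j}x_1^{a_1}\cdots x_N^{a_N}$ satisfy
\begin{equation}\label{torus}
x(a)x(b)=q^{\Lambda(a,b)}x(a+b).
\end{equation}
Let some of the indices be declared mutable, and let $B$ be an integer matrix
with a column $b_j\in\ZZ^N$ for each mutable $j$. We call $(\Lambda,B)$
{\em compatible} if $\Lambda(b_j,e_i)=2\delta_{ij}$ for all $i$ and all
mutable $j$. Then $(x,\Lambda,B)$ is a {\bf quantum seed}.

Write $[b]_+$ for the positive part of a vector. Mutation at a mutable index
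$t$ replaces $x_t$ by
\begin{equation}\label{mut}
x_t'=x(-e_t+[b_t]_+)+x(-e_t+[-b_t]_+).
\end{equation}
It replaces $(\Lambda,B)$ by the compatible pair $(E^T\Lambda E,\,EBF)$
\cite[Section~3]{bz}. Here $E$ is the identity matrix with its $t$th column
changed to $-e_t+[b_t]_+$, so that $E^2=1$. Of $F$ we only need to know that
it is an integer matrix.

The quantum cluster algebra ${\mathcal A}$ is generated by the variables of
all seeds reached by mutations and by the inverses of the non-mutable
variables. The upper cluster algebra ${\mathcal U}$ is the intersection of the
Laurent algebras of all these seeds. The quantum Laurent phenomenon
\cite[Corollary~5.2]{bz} states that ${\mathcal A}\subseteq{\mathcal U}$.

\section{The quantum matrices and their minors}

The algebra $\Oq(M(m,n))$ has generators $Z_{ij}$, $1\le i\le m$,
$1\le j\le n$, and for $i<s$, $j<t$ the relations
\begin{gather*}
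Z_{ij}Z_{it}=q^2Z_{it}Z_{ij},\qquad Z_{ij}Z_{sj}=q^2Z_{sj}Z_{ij},\qquad
Z_{it}Z_{sj}=Z_{sj}Z_{it},\\
Z_{ij}Z_{st}=Z_{st}Z_{ij}+(q^2-q^{-2})Z_{it}Z_{sj}.
\end{gather*}
The quantum determinant of a $k\times k$ matrix is
$$\qdet=\sum_{\pi\in S_k}(-q^2)^{\ell(\pi)}Z_{1,\pi(1)}\cdots Z_{k,\pi(k)}.$$
A {\em minor} is the quantum determinant of a square sub-matrix. It is
{\em solid} if its rows are consecutive and its columns are consecutive. The
empty minor is $1$. In a $k\times k$ matrix, $A(i,j)$ denotes the minor
omitting row $i$ and column $j$.

We use the following standard facts \cite[Chapters~3 and~4]{pw}. They pass to
$K$ from its field of fractions.

\begin{Prop}\label{facts}
The monomials in the $Z_{ij}$, ordered row by row, form a basis of
$\Oq(M(m,n))$. In $\Oq(M(k,k))$ the element $\qdet$ is central, and
\begin{align}
\delta_{ab}\qdet&=\textstyle\sum_j(-q^2)^{j-b}Z_{aj}A(b,j)\label{L1}\\
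&=\textstyle\sum_j(-q^2)^{b-j}A(b,j)Z_{aj}\label{L2}\\
&=\textstyle\sum_i(-q^2)^{b-i}A(i,b)Z_{ia}.\label{L3}
\end{align}
Transposition $Z_{ij}\mapsto Z_{ji}$ is an isomorphism and the half turn
$Z_{ij}\mapsto Z_{m+1-i,n+1-j}$ is an anti-automorphism. Both take minors to
the corresponding minors.
\end{Prop}

The next lemma is also well known. For an interval $I$, put
$\epsilon_I(i)=1,0,-1$ according as $i$ lies before, in, or after $I$.

\begin{Lem}\label{comm}
Let $\Delta$ be a solid minor with rows $I$ and columns $J$. Unless
$\epsilon_I(i)=\epsilon_J(j)\neq0$, we have
$Z_{ij}\Delta=q^{2(\epsilon_I(i)+\epsilon_J(j))}\Delta Z_{ij}$.
\end{Lem}

\begin{proof}
If both signs vanish, this is centrality. If they are opposite, $Z_{ij}$
commutes with every entry of $\Delta$. By the two symmetries it remains to
show that $Z_{ij}\Delta=q^2\Delta Z_{ij}$ for $i\in I$ and $j<\min J$. We do
this for all minors, by induction on the size $k$. Renumber so that
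$I=J=\{1,\dots,k\}$ and $j=0$, and write
$\Delta=\sum_l(-q^2)^{k-l}A(k,l)Z_{kl}$. If $i=k$, then $Z_{k0}$ commutes with
each $A(k,l)$ and the claim is clear. If $i<k$, induction and the last
defining relation give
$$Z_{i0}\Delta=q^2\Delta Z_{i0}
+(q^4-1)\Big(\sum_l(-q^2)^{k-l}A(k,l)Z_{il}\Big)Z_{k0},$$
and the sum vanishes by (\ref{L2}).
\end{proof}

We call the positions $(i,j)$ {\em boxes}, and write $(i,j)\preceq(s,t)$ if
$i\le s$ and $j\le t$. A list of boxes is {\em increasing} if its order
refines $\preceq$, and {\em decreasing} if its reverse is increasing.

\begin{Def}
A {\bf shape} is a set $\lambda$ of boxes such that $p\preceq r\preceq p'$ and
$p,p'\in\lambda$ imply $r\in\lambda$. The sub-algebra generated by the $Z_p$,
$p\in\lambda$, is denoted $R(\lambda)$.
\end{Def}

Reordering a product of generators of $R(\lambda)$ never leaves $\lambda$, and
generators in incomparable boxes commute. So the monomials written in any
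fixed increasing order form a basis of $R(\lambda)$. If $c$ is a minimal box
and $\lambda'=\lambda\setminus\{c\}$, it follows that
\begin{equation}\label{ore}
R(\lambda)=\bigoplus_{i\ge0}Z_c^iR(\lambda'),\qquad
aZ_c\in Z_c\,\sigma(a)+R(\lambda')\quad(a\in R(\lambda')).
\end{equation}
Here $\sigma$ is the automorphism of $R(\lambda')$ that multiplies the
generators in the row and in the column of $c$ by $q^{-2}$ and fixes the
others. It multiplies every minor by a power of $q$. The mirror image of
(\ref{ore}) holds for a maximal box. Thus $R(\lambda)$ is an iterated skew
polynomial ring, and has a skew field of fractions $F(\lambda)$.

A {\em diagonal} is a set of boxes on which $j-i$ is constant. A shape meets a
diagonal in consecutive boxes $c_1\prec\dots\prec c_k$, and contains the
square that they span. Let $[c_a,c_b]$ be the solid minor with main diagonal
$c_a,\dots,c_b$. The minors $[c_1,c_b]$ are the {\bf initial} minors of the
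shape, the $[c_a,c_k]$ are its {\bf final} minors, and $[c_1,c_k]$ is
{\bf full}.

\begin{Cor}\label{normal}
A full minor $\Delta$ of a shape $\lambda$ $q$-commutes with every minor whose
entries lie in $\lambda$, and in particular with every generator of
$R(\lambda)$.
\end{Cor}

\begin{proof}
Let $\Delta=[c_1,c_k]$. A box of $\lambda$ strictly north-west of $c_1$ would
force $c_1-(1,1)\in\lambda$, so there is none. Likewise no box is strictly
south-east of $c_k$. Hence Lemma~\ref{comm} applies to all boxes of $\lambda$.
The power of $q$ that it gives for a monomial depends only on the rows and
columns used, so it is the same for all terms of a minor.
\end{proof}

\section{Clusters of shapes and of broken lines}

\begin{Def}
A list $\pp=(p_1,\dots,p_N)$ of the boxes of a shape $\lambda$ is
{\bf admissible} if every $\lambda_t=\{p_1,\dots,p_t\}$ is a shape. Its
{\bf cluster} is $x_1,\dots,x_N$, where $x_t$ is the full minor of $\lambda_t$
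on the diagonal of $p_t$. We call $x_t$ mutable if it is not a full minor of
$\lambda$.
\end{Def}

Every full minor of every $\lambda_t$ belongs to the cluster. Increasing and
decreasing lists are admissible. Their clusters consist of the initial and of
the final minors of $\lambda$, respectively.

\begin{Prop}\label{cluster}
Let $x_1,\dots,x_N$ be the cluster of an admissible list of $\lambda$.
\begin{enumerate}
\item[(a)] The $x_t$ $q$-commute, and their ordered monomials are linearly
independent over $K$.
\item[(b)] $R(\lambda)$ is contained in the algebra generated by the $x_t$ and
the inverses of the mutable $x_t$.
\end{enumerate}
\end{Prop}

\begin{proof}
Corollary~\ref{normal}, applied to $\lambda_t$, shows that $x_t$ $q$-commutes
with the earlier variables. Since $\lambda_{t-1}$ is a shape, $p_t$ is minimal
or maximal in $\lambda_t$. Let $y$ be the full minor of $\lambda_{t-1}$ on the
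diagonal of $p_t$. It is $1$ or an earlier mutable variable. By the definition
of a minor, we have in the two cases
\begin{equation}\label{linear}
x_t\in Z_{p_t}\,y+R(\lambda_{t-1}),\qquad\text{respectively}\qquad
x_t\in y\,Z_{p_t}+R(\lambda_{t-1}).
\end{equation}
So $x_t$ has degree one in $Z_{p_t}$, and its powers are linearly independent
over the domain $R(\lambda_{t-1})$. This gives (a) by induction on $t$.
Solving (\ref{linear}) for $Z_{p_t}$ gives (b) in the same way.
\end{proof}

For a broken line $L$, write $\lambda_L=T_L\cup L$. The sets $\lambda_L$ are
exactly the upward closed sets of boxes that contain $(1,n)$ and $(m,1)$, and
$L$ consists of the first box of $\lambda_L$ on each diagonal. So $\lambda_L$
is a shape and $\Oq(T_L\cup L)=R(\lambda_L)$. Write $L_1\le L$ if
$\lambda_{L_1}\subseteq\lambda_L$. The smallest line $L^-$ runs along the last
column and the last row.

\begin{Def}[{\cite[Section~6]{jz}}]
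For $L_1\le L$, the family ${\mathcal V}_{L_1,L}$ has one minor for each
$p\in\lambda_L$. If $p\in\lambda_{L_1}$, it is the largest solid minor inside
$\lambda_{L_1}$ with lower right corner $p$. Otherwise it is the largest solid
minor with upper left corner $p$.
\end{Def}

List $\lambda_{L_1}$ increasingly, and then the rest of $\lambda_L$
decreasingly. Call this a {\em list of $(L_1,L)$}. Each initial segment is
downward closed in $\lambda_{L_1}$ or upward closed in $\lambda_L$, so the
list is admissible. Its cluster is ${\mathcal V}_{L_1,L}$. In particular
${\mathcal V}_{L,L}$ consists of the initial minors of $\lambda_L$, and
${\mathcal V}_{L^-,L}$ of the final minors.

\section{Compatible pairs and line mutations}\label{pairs}

This section is not used in the proof of Theorem~\ref{main}. We take $K$ as in
Section~\ref{seeds}.

Fix a shape $\lambda$, and define a skew form on $\ZZ^\lambda$ by
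$$\Omega(e_{ij},e_{ab})=\delta_{ia}\sgn(b-j)+\delta_{jb}\sgn(a-i).$$
For a solid minor $\Delta$, let $|\Delta|$ be the sum of the $e_p$ over its
main diagonal. Whenever Lemma~\ref{comm} applies, we have
$\epsilon_I(i)+\epsilon_J(j)=\Omega(e_{ij},|\Delta|)$. So the cluster of an
admissible list has $\Lambda_{st}=\Omega(|x_s|,|x_t|)$. The vectors $|x_t|$
form a basis of $\ZZ^\lambda$, because $|x_t|=e_{p_t}+|y|$ with $y$ as in
(\ref{linear}). We use this basis to identify $\ZZ^N$ with $\ZZ^\lambda$, and
hence $\Lambda$ with $\Omega$.

If $p=(i,j)$ and $p^+=(i+1,j+1)$ both lie in $\lambda$, put
$$\beta_p=e_{ij}+e_{i+1,j+1}-e_{i,j+1}-e_{i+1,j}.$$
Let $H$ be the lattice spanned by these vectors. For $r=(a,b)$,
\begin{align}
\Omega(\beta_p,e_r)&=(\delta_{ai}-\delta_{a,i+1})(\delta_{bj}+\delta_{b,j+1})
+(\delta_{ai}+\delta_{a,i+1})(\delta_{bj}-\delta_{b,j+1})\nonumber\\
&=2(\delta_{r,p}-\delta_{r,p^+}).\label{beta}
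\end{align}
For boxes $p\prec p'$ on one diagonal, let $\beta(p,p')=-\beta(p',p)$ be the
sum of the $\beta_r$ over the boxes $p\preceq r\prec p'$ of that diagonal.

\begin{Prop}\label{B}
For each mutable $x_t$ of an admissible list, let $p_{t'}$ be the next box in
the list on the diagonal of $p_t$, and put
$$b_t=\beta(p_t,p_{t'}).$$
These are the columns of the unique matrix $B$ that is compatible with
$\Lambda$ and has all its columns in $H$.
\end{Prop}

\begin{proof}
By (\ref{beta}), $\Omega(b_t,e_r)=2(\delta_{r,p_t}-\delta_{r,p_{t'}})$. Any
main diagonal of a variable that contains $p_{t'}$ also contains $p_t$, and
only that of $x_t$ contains $p_t$ without $p_{t'}$. Hence
$\Omega(b_t,|x_s|)=2\delta_{st}$. The functionals (\ref{beta}) are linearly
independent, so an element $h\in H$ is determined by $\Omega(h,\cdot)$.
\end{proof}

Each admissible list thus has a quantum seed. Up to numbering, this seed
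depends only on the order of the boxes within each diagonal. The exchange
relation is the quantum Lewis Carroll identity (see \cite{kl} and
\cite[Section~6]{jz}), which follows directly from the Laplace expansions.

\begin{Lem}\label{carroll}
In a $k\times k$ quantum matrix with $k\ge2$, let $D=\qdet$, $X=A(k,k)$,
$X'=A(1,1)$, $X_r=A(k,1)$ and $X_l=A(1,k)$. Let $X_o$ be the minor with rows
and columns $2,\dots,k-1$. Then
$$XX'=X_oD+q^2X_rX_l.$$
\end{Lem}

\begin{proof}
Let $C_i$ be the minor with rows $\{1,\dots,k-1\}\setminus\{i\}$ and columns
$2,\dots,k-1$. Put $v_j=\sum_{i<k}(-q^2)^{1-i}C_iZ_{ij}$. Applying (\ref{L3})
to $X$ and to $X_r$ gives $v_1=X$, $v_j=0$ for $1<j<k$, and
$v_k=(-q^2)^{2-k}X_r$. So
$$\sum_j(-q^2)^{j-1}v_jA(1,j)=XX'-q^2X_rX_l.$$
Summing first over $j$ and using (\ref{L1}), the left side is $C_1D=X_oD$.
\end{proof}

\begin{Prop}\label{swap}
Let two admissible lists differ by the interchange of $p_t$ and $p_{t+1}$. If
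these boxes lie on different diagonals, the two seeds agree up to numbering.
Otherwise they are related by the mutation at $t$.
\end{Prop}

\begin{proof}
Only the second case needs proof, and we may assume $p_t\prec p_{t+1}$.
Removing either box from $\lambda_{t+1}$ leaves a shape. So $p_t$ is minimal
and $p_{t+1}$ is maximal in $\lambda_{t+1}$. Use the notation of
Lemma~\ref{carroll} for the square they span. The two clusters differ only in
that the first has $x_t=X$ and the second has $X'$. Both contain $D=x_{t+1}$,
and also $X_o$ unless it is $1$. Both contain $X_r$ and $X_l$, since the
extremality of $p_t$ and $p_{t+1}$ makes these full in $\lambda_{t+1}$.
Moreover,
$$b_t=\beta(p_t,p_{t+1})=|X_o|+|D|-|X_r|-|X_l|.$$

The form $\Omega$ vanishes on vectors supported on one diagonal. So
$\Omega(|X|,b_t)=-2$ gives $\Omega(|X|,|X_r|+|X_l|)=2$. Also
$\Omega(|X_r|,|X_l|)=0$, because transposing the square preserves $\Omega$ and
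interchanges the two vectors. Now (\ref{torus}) and (\ref{mut}) give
$Xx_t'=X_oD+q^2X_rX_l$. Hence $x'_t=X'$.

Let $G$ be the matrix with columns $|x_s|$. Since $|X'|=-|X|+|X_o|+|D|$, the
corresponding matrix for the second list is $GE$. So its $\Lambda$-matrix is
$E^T\Lambda E$. The columns of $(GE)(EBF)=GBF$ lie in $H$, so $EBF$ is its
matrix $B$ by the uniqueness in Proposition~\ref{B}.
\end{proof}

\begin{Cor}\label{lines}
For a fixed $L$, the seeds of the lists of $(L_1,L)$, $L_1\le L$, are mutation
equivalent.
\end{Cor}

\begin{proof}
It suffices to compare lines $L_1<L_2\le L$ with
$\lambda_{L_2}=\lambda_{L_1}\cup\{c\}$. The box $c$ is minimal in
$\lambda_{L_2}$. Take a list of $(L_2,L)$ that starts with $c$, and move $c$
one place at a time past the boxes of $\lambda_{L_1}$. The result is a list of
$(L_1,L)$. Each intermediate list is admissible, since its initial segments
are downward closed in $\lambda_{L_1}$ or in $\lambda_{L_2}$, or upward closed
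in $\lambda_L$. Now apply Proposition~\ref{swap}.
\end{proof}

If $c=c_1,\dots,c_k$ is the diagonal of $c$ in $\lambda_{L_2}$, the mutations
just performed are $[c_1,c_b]\mapsto[c_2,c_{b+1}]$ for $b=1,\dots,k-1$. This
sequence is the {\em quantum line mutation} of \cite{jz}.

\section{The two cluster algebras of a broken line}

We return to an arbitrary $K$. Fix a broken line $L$, and let $Y_1,\dots,Y_s$
be the full minors of $\lambda_L$. They form the set ${\mathcal C}^-_L$ of
\cite{jz}. The families obtained there from ${\mathcal V}_{L,L}$ by quantum
line mutations are the ${\mathcal V}_{L_1,L}$ with $L_1\le L$. Let
${\mathcal T}_{L_1}\subseteq F(\lambda_L)$ be the algebra generated by
${\mathcal V}_{L_1,L}$ and the inverses of its members.

\begin{Def}[{\cite[Definitions~8.1 and~8.2]{jz}}]
The cluster algebra ${\mathcal A}^-_L$ is generated by
$Y_1^{-1},\dots,Y_s^{-1}$ and all ${\mathcal V}_{L_1,L}$ with $L_1\le L$. The
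upper cluster algebra is
${\mathcal U}^-_L=\bigcap_{L_1\le L}{\mathcal T}_{L_1}$.
\end{Def}

\begin{Thm}\label{main}
For every broken line $L$,
$${\mathcal U}^-_L={\mathcal T}_L\cap{\mathcal T}_{L^-}
=\Oq(T_L\cup L)[Y_1^{\pm1},\dots,Y_s^{\pm1}]={\mathcal A}^-_L.$$
\end{Thm}

The substance of the theorem is in the following proposition.

\begin{Prop}\label{key}
Let $\lambda$ be a shape. Let $P\subseteq F(\lambda)$ be the algebra generated
by the initial minors and the inverses of those that are not full. Let $Q$ be
the algebra generated by the final minors and all their inverses. Then
$$P\cap Q=R(\lambda).$$
\end{Prop}

\begin{proof}
Proposition~\ref{cluster}(b) gives $R(\lambda)\subseteq P\cap Q$. We prove the
converse by induction on the number of boxes, the empty shape being trivial.

Let $c_1$ be a minimal box, $c_1,\dots,c_k$ its diagonal in $\lambda$, and
$Z=Z_{c_1}$. Let $R',F',P',Q'$ be the algebras of the shape
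$\lambda'=\lambda\setminus\{c_1\}$. Put
$$D_b=[c_1,c_b],\qquad D'_b=[c_2,c_b],\qquad D=D_k,$$
with $D'_1=1$. Then $D_b\in ZD_b'+R'$. In passing from $\lambda$ to
$\lambda'$, the initial minors $D_1,\dots,D_k$ are replaced by
$D_2',\dots,D_k'$, and the final minor $D$ is dropped. All other initial and
final minors are unchanged.

By (\ref{ore}), $S=\bigoplus_{i\ge0}Z^iF'$ is a skew polynomial ring with
$R(\lambda)\subseteq S\subseteq F(\lambda)$. Its leading coefficients satisfy
\begin{equation}\label{lc}
\lc(fg)=\sigma^{\deg g}(\lc f)\,\lc g.
\end{equation}
The element $D$ has degree one, and $DF'=F'D$ by Corollary~\ref{normal}.
Therefore
$$S=\bigoplus_{i\ge0}D^iF',\qquad
Q=\bigoplus_{i\in\ZZ}D^iQ'\subseteq\bigoplus_{i\in\ZZ}D^iF',$$
and the last ring is a domain graded by the power of $D$.

Let $0\ne u\in P\cap Q$. Since $u\in P$, we can write
\begin{equation}\label{uM}
uM=w,
\end{equation}
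where $w$ is a polynomial in the initial minors and $M$ is a monomial in the
initial minors that are not full.

\smallskip
{\em Step 1: $u\in S$.} We claim that every factor of $M$ has a non-zero
constant term as a polynomial in $D$. This is clear for the factors from other
diagonals, which lie in $F'$. If it fails for some $D_b$ with $b<k$, then
$D_b=Df$ with $f\in F'$. Comparing leading coefficients gives $D_b'=D_k'f$.
Since $D'_k$ commutes with $D'_b$ by centrality, we obtain
$$D_bD_k'=DD_b'.$$
Number the rows and columns of $D$ from $1$ to $k$, and expand $D_b$ and $D$
along the first row. Both sides take the form $\sum_jZ_{1j}r_j$, with $r_j$ in
the algebra generated by rows $2,\dots,k$. Such an expression is unique, by
the monomial basis. But $r_k=0$ on the left, while
$r_k=(-q^2)^{k-1}A(1,k)D_b'\ne0$ on the right. This proves the claim.

So $M$ has a non-zero constant term. By (\ref{uM}), the lowest power of $D$ in
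$u$ equals the lowest power in $w\in S$. Thus
$$u=\sum_{i=0}^dD^ia_i,\qquad a_i\in Q',\quad a_d\ne0.$$

\smallskip
{\em Step 2: $\lc u\in P'\cap Q'$.} Up to a power of $q$, $\lc u$ equals
$(D_k')^da_d$, which lies in $Q'$.

An ordered monomial in the initial minors has the form
$W\prod_bD_b^{\alpha_b}$, where $W$ comes from the other diagonals. Its degree
is $\sum_b\alpha_b$. By (\ref{lc}), its leading coefficient is a power of $q$
times $W\prod_{b\ge2}(D_b')^{\alpha_b}$. Distinct monomials of the same degree
give in this way distinct monomials in the initial minors of $\lambda'$. These
are linearly independent by Proposition~\ref{cluster}(a). So no cancellation
occurs among the monomials of highest degree in $w$, and $\lc w\in P'$.

In $M$ we have $\alpha_k=0$, and $W$ contains no full minor. So $\lc M$
involves no full minor of $\lambda'$, and is a unit of $P'$. Now (\ref{lc})
and (\ref{uM}) give
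$$\sigma^{\deg M}(\lc u)=(\lc w)(\lc M)^{-1}\in P'.$$
Since $\sigma$ only rescales minors, $\sigma(P')=P'$. Hence $\lc u\in P'$.

\smallskip
{\em Step 3.} By the induction hypothesis, $\lc u\in R'$. So $Z^d\lc u$ lies
in $R(\lambda)\subseteq P\cap Q$, and $u-Z^d\lc u$ is zero or an element of
$P\cap Q$ of degree less than $d$. Induction on $d$ gives $u\in R(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\hat R=R(\lambda_L)[Y_1^{\pm1},\dots,Y_s^{\pm1}]$. Each
${\mathcal V}_{L_1,L}$ contains the $Y_i$, so Proposition~\ref{cluster}(b)
gives
$\hat R\subseteq{\mathcal U}^-_L\subseteq{\mathcal T}_L\cap{\mathcal T}_{L^-}$.
Let $u\in{\mathcal T}_L\cap{\mathcal T}_{L^-}$, and take $P,Q$ for the shape
$\lambda_L$. Then ${\mathcal T}_{L^-}=Q$, and $u(Y_1\cdots Y_s)^r$ lies in
$P\cap Q$ for large $r$. By Proposition~\ref{key}, $u\in\hat R$.

All members of the ${\mathcal V}_{L_1,L}$ are minors inside $\lambda_L$, so
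${\mathcal A}^-_L\subseteq\hat R$. Conversely, let $p\in\lambda_L$. The set
$L^-\cup\{r\mid r\succeq p\}$ is $\lambda_{L_1}$ for a line $L_1\le L$ that
passes through $p$. Then $Z_p\in{\mathcal V}_{L_1,L}$. Hence
$\hat R\subseteq{\mathcal A}^-_L$.
\end{proof}

\begin{Rem}
The clusters met in the middle of a line mutation also come from admissible
lists. By Proposition~\ref{cluster}(b), including them in the definitions
changes neither algebra. No choice of a matrix $B$ enters the theorem or its
proof.
\end{Rem}

\begin{Cor}\label{bzcor}
Let $K$ be $\ZZ[q^{\pm1}]$ or ${\mathbb Q}(q)$. Let ${\mathcal A}$ and
${\mathcal U}$ be the quantum cluster algebra and the upper cluster algebra,
in the sense of \cite{bz}, of the seed on ${\mathcal V}_{L,L}$. Then
${\mathcal A}={\mathcal A}^-_L={\mathcal U}^-_L={\mathcal U}$. For the largest
line, this common algebra is $\Oq(M(m,n))$ with its $m+n-1$ full minors
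inverted.
\end{Cor}

\begin{proof}
Corollary~\ref{lines} and the quantum Laurent phenomenon give
${\mathcal A}^-_L\subseteq{\mathcal A}\subseteq{\mathcal U}\subseteq
{\mathcal U}^-_L$. The two ends agree by Theorem~\ref{main}.
\end{proof}

The same argument applies to any matrix $B$ for which the line mutations are
composites of quantum mutations, such as the one constructed in
\cite[Proposition~7.1]{jz}.

\end{document}
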